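\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Ws}{W_{\rm src}}
\newcommand{\Wi}{W_{\rm inst}}

\begin{document}

\begin{center}
{\Large \bf Exact Confining Superpotentials for\\[4pt]
$N=1$ Gauge Theories with an Adjoint}

\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the low-energy superpotential of the confining $SU(kF-1)$ theory with
an adjoint and $F$ flavors, for all $k,F\geq 2$, with any potential of degree
$k+1$ for the adjoint and any sources for the mesons. It is an infinite
multi-instanton series, which we sum by means of one equation for a function
of one variable. The known $k=2$ superpotential is its first term. The
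derivation uses an explicit electric-magnetic map between solutions of the
anomaly equations. The theory confines near the origin, but not on the whole
moduli space: there are points, at meson expectation values set by the
dynamical scale, where an arbitrarily small perturbation gives $k-1$ massless
photons. We also obtain Affleck-Dine-Seiberg-type superpotentials to all
orders for the theories with fewer flavors.
\end{abstract}

\section{Introduction}

Supersymmetric QCD with one more flavor than colors is described at low
energies by mesons and baryons with a polynomial
superpotential~\cite{Seiberg}. This superpotential contains more than the
moduli space. One can add sources for the composites, extremize, and obtain
the vacua of the perturbed gauge theory exactly. A similar description is
expected for some theories with tensor matter and a tree-level superpotential.
The basic example is $SU(N)$ with an adjoint $X$, $F$ flavors and
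$W\propto\Tr X^{k+1}$. For $N=kF-1$ the dual gauge group~\cite{KS} is trivial,
and a set of mesons and baryons matches the anomalies~\cite{KSS}. Cs\'aki and
Murayama~\cite{CM} argued that these fields describe the theory on its entire
moduli space. They derived a polynomial superpotential for $k=2$ and proposed
its form for $k>2$. They left open what happens for general tree-level
couplings.

More models of this kind were found in~\cite{Klein}. Klein and
Sin~\cite{KSin1} gave a polynomial superpotential for each $k$ which
reproduces the classical constraints. They noticed that for $k=3$ the
symmetries allow an extra term $(\det M_3)^2$, and asked whether it is present.
They also conjectured an exact one-term superpotential for $k=2$ and $N>2F$.
In~\cite{KSin2} they computed a vacuum superpotential of the $SU(3)$ theory
from the Seiberg-Witten curve. The result was an infinite series, and their
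duality argument gave only its first term. Mazzucato~\cite{Maz} compared the
electric and magnetic chiral rings with general meson sources. He found the
same curve on both sides and an exact match for quark masses. For sources
involving $X$ he obtained the match at leading semiclassical order, and
expected it to be exact on shell.

In this paper we find the confining superpotential for all $k,F\geq 2$, with a
general potential for $X$ and general meson sources. The answer is not a
polynomial, even for $k=2$. It reproduces the series of~\cite{KSin2}, and it
contains the term asked about in~\cite{KSin1}. Its singularity has a physical
meaning: the description by gauge singlets fails at certain points of the
moduli space. This corrects the claim of~\cite{CM}, although we confirm
confinement at the origin. On the way we construct the exact on-shell map
between electric and magnetic vacua sought in~\cite{Maz}.

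We do not assume duality. Our inputs are the exact vacuum equations of Cachazo,
Seiberg and Witten~\cite{CSW}, which we state below, and the known moduli
spaces of SUSY QCD~\cite{Seiberg}. Sources for the baryons are not considered.

Section~\ref{sec:result} presents the superpotential, with the cases $k=2$ and
$k>2$ worked out. Section~\ref{sec:deriv} contains the derivation. In
Section~\ref{sec:photon} we locate the points with massless photons, and in
Section~\ref{sec:ADS} we treat the theories with fewer flavors.
Section~\ref{sec:concl} contains our conclusions.

\section{The $SU(kF-1)$ theory with general couplings\label{sec:result}}

\subsection{The Confining Superpotential}

Let $N=kF-1$ with $k,F\geq 2$. We take
\begin{equation}
W_{\rm tree}=\Tr V(X)+\sum_{j=1}^k\tr m_jM_j ,\qquad M_j=\bar QX^{j-1}Q,
\end{equation}
where $\Tr$ and $\tr$ are the color and flavor traces, $V(0)=0$, and
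\begin{equation}
V'(x)=hx^k+g_{k-1}x^{k-1}+\cdots+g_1x,\qquad m(x)=\sum_{j=1}^k m_jx^{j-1}.
\end{equation}
The baryon is $B=Q^F(XQ)^F\cdots(X^{k-1}Q)^{F-1}$, and similarly for $\bar B$.
When only $h$ is non-zero the symmetries are
\begin{equation}
\begin{array}{c|c|cccc}
 & SU(N) & SU(F) & SU(F) & U(1) & U(1)_R\\ \hline
X & Adj & 1 & 1 & 0 & \frac{2}{k+1}\\
Q & \Box & \Box & 1 & 1 & 1-\frac{2N}{(k+1)F}\\
\bar Q & \overline\Box & 1 & \Box & -1 & 1-\frac{2N}{(k+1)F}\\ \hline\hline
M_j & & \Box & \Box & 0 & \frac{4+2F(j-k)}{(k+1)F}\\
B & & \overline\Box & 1 & N & 1-\frac{2}{(k+1)F}\\
\bar B & & 1 & \overline\Box & -N & 1-\frac{2}{(k+1)F}
\end{array}
\end{equation}

For a Laurent series at $x=\infty$, let $[\ ]_+$ be the polynomial part,
$[\ ]_-$ the remainder, and $\oint$ the coefficient of $1/x$. We collect the
mesons into a matrix polynomial of degree at most $k-1$,
\begin{equation}
\label{Mdef}
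\cM(x)=[\,V'G+GmG\,]_+ ,\qquad G(x)=\sum_{j\geq1}M_jx^{-j}.
\end{equation}
Only $M_1,\dots,M_k$ enter, and the map from them to $\cM$ is triangular and
invertible. If $m$ contains only masses and Yukawa couplings ($\deg m\leq1$),
the term $GmG$ drops out. Next define
\begin{equation}
b=-\frac{Fg_{k-1}}{h},\qquad \kappa=h^{2F}\Lambda^{2N-F},\qquad
d(x)=\frac{\det\cM(x)}{\kappa}=\sum_jd_j(x-b)^j .
\end{equation}
The coefficient $d_j$ has $R$-charge $2(2-j)/(k+1)$. In particular $d_2$ is
neutral, also under the anomalous symmetries, so symmetry arguments cannot
exclude an infinite series.

Let $a_1,\dots,a_{k-1}$ and $a_k=b$ be the roots of $V'(x)-V'(b)$. Choose a
circle $C$: $|x-b|=\rho$ which encloses them. For functions given on $C$, the
symbols $[\ ]_\pm$ and $\oint$ refer to the Laurent expansion in $x-b$ there.
The two meanings agree for functions holomorphic outside $C$. We work in the
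neighborhood of the origin
\begin{equation}
\label{domain}
\|d\|<\rho^2/4,\qquad
\Big\|\sum_jc_j(x-b)^j\Big\|\equiv\sum_j|c_j|\rho^j .
\end{equation}
The central object is the solution $Z(x)$ of
\begin{equation}
\label{Zeq}
Z=x-b-\left[\frac{d}{Z}\right]_-
\end{equation}
which is obtained by iteration from $Z=x-b$. We show in
Section~\ref{sec:rank1} that the iteration converges, and that
\begin{equation}
\label{Udef}
U\equiv Z-\frac dZ=u(x)\,\sigma(x),\qquad \sigma=\sqrt{(x-e_1)(x-e_2)}\sim x,
\end{equation}
where $e_1,e_2$ lie inside $C$ and $u$ is a polynomial with no zeros there.
Set $\cN=\prod_{i=1}^ku(a_i)=1+O(d)$. The confining superpotential is
\begin{equation}
\label{W}
\boxed{\;W=\frac{h^{kF}}{\kappa^k\cN}\,\bar B\cM(b)B+\Wi+\Ws+W_0\;}
\end{equation}
where
\begin{align}
\Wi&=-\oint V\frac{Z'}{Z}=-V(b)+\oint V'\log\frac{Z}{x-b},\label{Winst}\\
\Ws&=\sum_{s\geq1}(-1)^{s-1}\frac{C_{s-1}}{s}
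\oint\frac{\tr(\cM m)^s}{(V')^{2s-1}},\label{Wsrc}\\
W_0&=F\sum_{V'(a)=0}V(a).
\end{align}
Here $C_s=1,1,2,5,\dots$ are the Catalan numbers, and only $s\leq(k+1)/2$
contribute. For $\deg m\leq1$, and so always for $k=2$, the term $\Ws$ is just
$\sum\tr m_jM_j$. We will derive the following statements.

\begin{itemize}
\item[(A)] If $\det m(x)$ is not identically zero, every critical point of $W$
in (\ref{domain}) has $B=\bar B=0$ and is a vacuum of the gauge theory. The
derivatives of $W$ with respect to $m_j$, the couplings in $V$, and
$\log\Lambda^{2N-F}$ give the expectation values of $M_j$, the $\Tr X^j/j$, and
the glueball field $S$.

\item[(B)] Conversely, fix $V$ and a bound on the $m_j$ and on
$\langle\Tr X^j\rangle$, $j\leq N$. Take $\rho$ large enough. Then every vacuum
which obeys the bound, has sufficiently small mesons, and for which $\det m$ is
non-zero with no multiple roots, is a critical point of $W$. Its curve has
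genus zero.

\item[(C)] For $m=0$ the critical points of $W$ are the points in
(\ref{domain}) of the exact quantum moduli space, which is
\begin{gather}
\det\cM(b)=0,\qquad \cM(b)B=0,\qquad \bar B\cM(b)=0,\nonumber\\
B\bar B=h^{1-kF}\kappa^{k-1}\adj\cM(b)\,
\prod_{i=1}^{k-1}\left(\frac{d(a_i)}{a_i-b}-(a_i-b)\right).
\label{moduli}
\end{gather}
\end{itemize}
Here $\adj A=A^{-1}\det A$, and a sign has been absorbed into $\bar B$. The
last term in the bracket in (\ref{moduli}) is a quantum deformation. It
disappears when $V$ is a monomial.

Statements (A) and (B) fix $W$ at $B=\bar B=0$. The baryon term is fixed only
to the extent that it is probed by (C). Additions of higher order in
$\bar B\cM(b)B$, for example, are not excluded.

\subsection{The cubic theories}

Let $V'=hx^k$, so that $b=W_0=0$. Write $Z=x+\sum_{n\geq1}z_nx^{-n}$. Through
third order in $d$, iteration of (\ref{Zeq}) gives
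\begin{align}
z_1&=-d_0-d_0d_2-d_0d_2^2-d_0d_1d_3-2d_0^2d_4+\cdots,\nonumber\\
z_2&=-d_0d_1-2d_0d_1d_2-2d_0^2d_3+\cdots,\label{zs}\\
z_3&=-d_0^2-d_0d_1^2-3d_0^2d_2+\cdots.\nonumber
\end{align}
For $k=2$ we have $d=\det(M_2+xM_1)/(h^F\Lambda^{3F-2})$ and $\Wi=hz_2$. Apart
from the sources,
\begin{equation}
\label{k2}
W=\frac{\bar BM_2B/\cN-\det M_2\,\tr(M_1\adj M_2)}{h^{2F-1}\Lambda^{6F-4}}
-2h\,(d_0d_1d_2+d_0^2d_3)+\cdots .
\end{equation}
The first term with $\cN=1$ is the two-instanton superpotential of~\cite{CM}.

For $F=2$ the series is easily summed. Since $d$ is quadratic, (\ref{Zeq})
gives $z_1=-d_0+d_2z_1$, $z_2=d_1z_1+d_2z_2$ and $u=1-d_2$. Thus for $SU(3)$
with two flavors
\begin{equation}
\label{SU3}
W=h\,\frac{\bar BM_2B-\det M_2\,\tr(M_1\adj M_2)}{(\det M_1-h^2\Lambda^4)^2}.
\end{equation}

There are two independent checks of (\ref{SU3}). First, $M_1=1$ breaks $SU(3)$
completely, so for $\Lambda\to0$ we must recover the tree-level
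superpotential. Write
$X=\left(\begin{smallmatrix}A&w\\ \bar w&-\tr A\end{smallmatrix}\right)$. Then
$M_2=A$, the baryons are $w$ and $\bar w$ contracted with an epsilon tensor,
and $\frac13\Tr X^3=-\bar w(\adj A)w-\det A\,\tr A$. This agrees with
(\ref{SU3}). The polynomial superpotential has no such limit. Higher powers of
$1/\Lambda$ were excluded in~\cite{CM} by appeal to the classical limit, but
that argument does not apply to an infinite series.

Second, add the source $m(x)=x-\mu$ for both flavors. Put
$\Lambda_L^3=\mu\Lambda^2$, $t=\Lambda_L/\mu$, $M_1=h\Lambda^2a$ and
$M_2=-h\Lambda_L^3\,t\,s$, with $a$ and $s$ numbers. Then
\begin{equation}
\frac{W}{2h\Lambda_L^3}=\frac{as^3}{(1-a^2)^2}-a-ts
\;\longrightarrow\;-t+\frac{2t^3}{27}+\frac{t^5}{81}+\cdots
\end{equation}
at the critical point near $(a,s)=(t/3,1)$. These are the first three terms of
Eq.~(III.19) of~\cite{KSin2}, found there by factorizing the curve. Without the
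denominator one would get only $-t$.

\subsection{The theories with $k>2$}

For $V'=hx^3$ we have $\Wi=h(z_3-z_1^2/2)$, or
\begin{equation}
\Wi=-h\left(\tfrac32d_0^2+d_0d_1^2+4d_0^2d_2+\cdots\right).
\end{equation}
So the term asked about in~\cite{KSin1} is present. It equals
$-\frac32(\det M_3)^2/(h^{2F-1}\Lambda^{2(2N-F)})$.

For any $k$, the terms containing only $d_0$ and $d_1$ have a closed form. If
$d=d_0+d_1x$, Eq.~(\ref{Zeq}) is solved by $x=Z+d_0/(Z-d_1)$. Using $Z$ as the
integration variable in (\ref{Winst}), we find
\begin{equation}
\Wi=-\frac{h}{k+1}\sum_{r=1}^{\lfloor(k+1)/2\rfloor}
\binom{k+1}{r}\binom{k-r}{r-1}d_0^{\,r}d_1^{\,k+1-2r}
+(\mbox{terms containing }d_{j\geq2}).
\end{equation}
The series therefore starts at instanton number $\lceil(k+1)/2\rceil$, which is
less than $k$ for $k>2$. The classical constraints see only the terms linear in
$d_0$. If $d_j=0$ for $j\geq3$, Eq.~(\ref{Gt0}) below sums those terms to
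$-h\,d_0d_1^{k-1}/(1-d_2)^k$. Thus for every $k$ the series has a singularity at
$d_2=1$.

\section{Derivation of the superpotential\label{sec:deriv}}

\subsection{The Vacua of the Electric Theory}

Define $G$, $R$ and $Y=x^N(1+O(1/x))$ by
\begin{equation}
G=\Big\langle\bar Q\frac1{x-X}Q\Big\rangle,\qquad
R=-\frac1{32\pi^2}\Big\langle\Tr\frac{W_\alpha W^\alpha}{x-X}\Big\rangle,\qquad
\frac{Y'}{Y}=\Big\langle\Tr\frac1{x-X}\Big\rangle ,
\end{equation}
so that $S=\oint R$. We impose $\Tr X=0$ with a Lagrange multiplier $\lambda$,
and write $v=V'-\lambda$ and $y=v-2R$. The generalized Konishi anomaly
equations are~\cite{CDSW,CSW}
\begin{equation}
\label{anom}
[vR]_-=R^2,\qquad [Gm]_-=[mG]_-=R\cdot1,\qquad
\Big[y\frac{Y'}{Y}+\tr m'G\Big]_-=0 .
\end{equation}
By the first equation $f=R(v-R)$ is a polynomial of degree less than $k$, and
$y^2=v^2-4f$. If $R\neq0$, this defines a connected two-sheeted Riemann surface
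$\Sigma$, whose smooth model we always use. A hat denotes the exchange of the
sheets, so $\hat R=v-R$. We call a function on $\Sigma$ {\it regular} if it has
no poles at finite $x$. By the second equation $Gm=R+p$, where $p$ is a matrix
polynomial of degree at most $k-2$. Hence $G$ is a function on $\Sigma$.

For $\det m\not\equiv0$, the vacua are those solutions of (\ref{anom}) for
which~\cite{CSW}
\begin{equation}
\label{onshell}
Y\mbox{ is a regular function on }\Sigma,\qquad Y\hat Y=\ell\det m,\qquad
\ell=\Lambda^{2N-F}.
\end{equation}
Equivalently, $P=Y+\hat Y$ is a polynomial and the Seiberg-Witten curve
$P^2-4\ell\det m$ reduces to $\Sigma$. Each handle of $\Sigma$ gives a massless
photon. The case $R=0$ does not occur in our theory. In that case $Y$ would be
a polynomial of degree $N$ dividing $\det m$, whose degree is at most
$(k-1)F<N$.

We call a triple $(R,G,Y)$ with $R\neq0$ which obeys (\ref{anom}) and
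(\ref{onshell}) a {\it solution of rank $N$} for the data $(v,m,\ell)$. Here
$R$ and $G$ are $O(1/x)$. The definition makes sense for any integer $N$.

We need one local fact: {\it if $\det m$ has no multiple roots, then $Y$ times
any minor of $G$ is regular.} Poles of $G$ can lie only above a root $x_0$ of
$\det m$. Near $x_0$ write $m=A_1m_0A_2$, with $A_1,A_2$ holomorphic and
invertible and $m_0={\rm diag}(x-x_0,1,\dots,1)$. Let $G_0=A_2GA_1$. Since $Gm$
and $mG$ are regular, so are all entries of $G_0$ except possibly $(G_0)_{11}$.
Moreover
\begin{equation}
\tr m'G=(G_0)_{11}+\tr(A_1'A_1^{-1}mG)+\tr(A_2^{-1}A_2'Gm).
\end{equation}
The last equation in (\ref{anom}) now shows that $Y(G_0)_{11}+yY'$ is regular.
The function $yY'$ is itself regular, because $dY/dx$ has at most simple poles
at the branch points, where $y$ vanishes. Each minor is at most linear in
$(G_0)_{11}$, and the claim follows.

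\subsection{The Map to the Magnetic Theory\label{sec:map}}

Take a solution of any rank $N$, and suppose that $\det m$ has no multiple
roots. Define
\begin{equation}
\label{map}
K=y+Gm,\qquad \cM=KG,\qquad \tilde G=-mK^{-1},\qquad Z=\frac{\det K}{h^FY}.
\end{equation}
We claim that {\it $\cM$ is the polynomial (\ref{Mdef}), and that
$(-R,\tilde G,Z)$ is a solution of rank $kF-N$ for the data
$(-v,\cM,1/(h^{2F}\ell))$. Applying the map twice gives back the original
solution.} The rank and the scale are those of the Kutasov dual~\cite{KSS}. The
mesons and the sources have changed places.

To see this, note that $K=\hat R+p$ is regular and $\hat K=K-y=Gm$. Therefore
\begin{equation}
\label{fact}
\cM m=K\hat K=f+vp+p^2 ,
\end{equation}
and $\cM$ is a rational function of $x$, with possible poles at the roots $x_0$
of $\det m$. The function $Y\cM=K\,(YG)$ is regular. If $x_0$ is not a branch
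point, $Y$ is non-zero at one of the two points above it, so $\cM$ has no pole.
If $x_0$ is a branch point, $Y$ has a simple zero there, while a pole of $\cM$
would be at least double. Thus $\cM$ is a polynomial. It equals (\ref{Mdef})
because $(y-V')G=O(1/x)$.

The first equation in (\ref{anom}) is unchanged by $(v,R)\to(-v,-R)$. The
second holds for the new triple because $\tilde G\cM=-mG$ and
$\cM\tilde G=-Gm$. For the third, differentiate $\cM m=K^2-yK$, multiply by
$K^{-1}$ and take the trace:
\begin{equation}
-\tr\cM'\tilde G+\tr m'G=\tr(2K-y)'-y\,(\log\det K)' .
\end{equation}
Since $2K-y=v+2p$, this gives
\begin{equation}
-y\frac{Z'}{Z}+\tr\cM'\tilde G=y\frac{Y'}{Y}+\tr m'G-\tr(v+2p)',
\end{equation}
which is a polynomial, as required. Next, $\hat G=Km^{-1}$ and (\ref{onshell})
imply
\begin{equation}
\label{reg}
Z=\frac{\hat Y\det\hat G}{h^F\ell},\qquad
Z\tilde G=-\frac{\hat Y\adj\hat G}{h^F\ell},\qquad
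Z\hat Z=\frac{\det\cM}{h^{2F}\ell}.
\end{equation}
The first two functions are regular by the local fact above. Also
$Z\sim x^{kF-N}$, so the new triple is a solution of the stated rank. Its
matrix $K$ is $-y+\tilde G\cM=-(y+mG)$. Substituting this into (\ref{map})
returns $m$, $G$ and $Y$. In particular
\begin{equation}
\label{mrel}
m=-y\tilde G+\tilde G\cM\tilde G .
\end{equation}

Finally, $K=hx^k+g_{k-1}x^{k-1}+O(x^{k-2})$. So $\Tr X=0$ is equivalent to
\begin{equation}
\label{trace}
Z=x^{kF-N}\left(1-b/x+O(x^{-2})\right).
\end{equation}
For $N=kF-1$, this condition and the fact that $Z+\hat Z=Z+d/Z$ is a polynomial
are together Eq.~(\ref{Zeq}).

\subsection{The Magnetic Solution of Rank One\label{sec:rank1}}

We now start from any $\cM$ in the domain (\ref{domain}) and construct a
magnetic solution. It is of one-cut type (compare~\cite{DJ}), but we need it in
a form which stays smooth at $\det\cM=0$.

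Put $Z=(x-b)(1-w)$. Then (\ref{Zeq}) reads
\begin{equation}
w=\frac1{x-b}\left[\frac{d}{(x-b)(1-w)}\right]_- .
\end{equation}
The norm in (\ref{domain}) is submultiplicative and is not increased by
$[\ ]_-$. The right-hand side therefore maps the ball $\|w\|\leq1/2$ to itself,
with Lipschitz constant at most $4\|d\|/\rho^2<1$. There is a unique solution
in this ball, and it is holomorphic in the $d_j$. The function $Z$ is
holomorphic and non-zero outside $C$.

By (\ref{Zeq}), $\tilde P=Z+d/Z$ is a polynomial, and so is
$U^2=\tilde P^2-4d$. On $C$ we have $|d/Z^2|<1$. Hence $U=Z(1-d/Z^2)$ has
winding number one, and $U^2$ has exactly two zeros $e_1,e_2$ inside $C$. Its
zeros outside $C$ have even order, since $U$ is holomorphic there. This proves
(\ref{Udef}). If $e_1=e_2$, then $Z=(\tilde P+U)/2$ is a polynomial, so $Z=x-b$
and $d_0=0$. Conversely, $d_0=0$ gives $Z=x-b$ and $e_1=e_2$.

Define $\lambda$, $R$ and $\tilde G$ by
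\begin{equation}
\label{magsol}
\eta=\left[\frac{V'}{\sigma}\right]_+,\qquad y=\eta\sigma=V'-\lambda-2R,\qquad
\tilde G=-[\Phi]_-,\qquad \Phi=\frac{\eta}{u}\,\frac{\adj\cM}{\kappa Z},
\end{equation}
with $R=O(1/x)$. We check the magnetic anomaly equations, using that
$\eta/u=y/U$ is holomorphic inside $C$. The first holds because $y^2$ is a
polynomial. The second follows from $d/Z=(\tilde P-U)/2$:
\begin{equation}
\label{second}
[\tilde G\cM]_-=[\cM\tilde G]_-=-\Big[\frac\eta u\,\frac dZ\Big]_-
=\Big[\frac y2\Big]_-=-R .
\end{equation}
The third follows from $\tilde P'=UZ'/Z+d'/Z$:
\begin{equation}
\label{third}
\Big[-y\frac{Z'}Z+\tr\cM'\tilde G\Big]_-=-\Big[\frac\eta u\,\tilde P'\Big]_-=0 .
\end{equation}
For $d_0\neq0$, the function $Z=(\tilde P+u\sigma)/2$ is regular on the sphere
$\Sigma$, and $Z\hat Z=d$. We thus have a solution of rank one.

If $\det\cM$ has no multiple roots, Section~\ref{sec:map} turns this solution
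into an electric vacuum, with source (\ref{mrel}) and with
$Y=\det(y-\tilde G\cM)/(h^FZ)$. Such $\cM$ are dense, and all our Laurent
series depend holomorphically on $\cM$. So for every $\cM$ in the domain,
(\ref{mrel}) is a polynomial and (\ref{anom}) holds. For $d_0\neq0$, the
function $Y$ is non-zero on $\Sigma$, and $Y+\hat Y$ and $Y\hat Y=\ell\det m$
are polynomials. Hence $\det m\not\equiv0$ and (\ref{onshell}) holds. Every
$\cM$ in the domain with $d_0\neq0$ therefore occurs in a vacuum of the
electric theory.

\subsection{The Equations of Motion\label{sec:eom}}

Next we show that these vacua are the critical points of (\ref{W}) with
$B=\bar B=0$. Vary $\cM$, $V$ and $\Lambda$. Then
$U\,\delta\log Z+\delta d/Z=\delta\tilde P$ is a polynomial, and
$\delta\log Z=-\delta b/x+O(x^{-2})$. It follows that
\begin{equation}
\oint V'\,\delta\log Z=\oint y\,\delta\log Z-\lambda\,\delta b
=-\oint\frac\eta u\,\frac{\delta d}{Z}-\lambda\,\delta b .
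\end{equation}
Using (\ref{magsol}) and (\ref{second}), we obtain
\begin{equation}
\label{dWinst}
\delta\Wi=\oint\tr\tilde G\,\delta\cM-\oint\delta V\frac{Z'}Z
-\lambda\,\delta b+S\,\delta\log\kappa .
\end{equation}

Let $\Gamma=O(1/x)$ be the solution of $V'\Gamma+\Gamma m\Gamma=\cM$, namely
\begin{equation}
\Gamma=\sum_{s\geq1}(-1)^{s-1}C_{s-1}\frac{(\cM m)^{s-1}\cM}{(V')^{2s-1}} .
\end{equation}
Let $\tilde\Gamma$ be the same series with $\cM$ and $m$ exchanged. Varying
(\ref{Wsrc}) term by term gives
\begin{equation}
\label{dWsrc}
\delta\Ws=\oint\left\{\tr\Gamma\,\delta m+\tr\tilde\Gamma\,\delta\cM
-\delta V'\,\tr\log\Big(1+\frac{\Gamma m}{V'}\Big)\right\}.
\end{equation}
For the last term we used the identity
$\log(1+\tau)=\sum_s(-1)^{s-1}(2s-1)C_{s-1}(\tau+\tau^2)^s/s$.

The equation of motion of $\cM$ says that the first $k$ coefficients of
$\tilde\Gamma$ equal those of $-\tilde G$. The map from $m$ to these
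coefficients is invertible, with inverse
$m=[V'\tilde\Gamma+\tilde\Gamma\cM\tilde\Gamma]_+$. The equation of motion is
therefore
\begin{equation}
\label{eom}
m=[-V'\tilde G+\tilde G\cM\tilde G]_+ ,
\end{equation}
which is exactly (\ref{mrel}).

It remains to compare the expectation values. From $yG+GmG=\cM$ we get
$G=\Gamma+O(x^{-k-1})$, so (\ref{dWsrc}) gives $\partial W/\partial m_j=M_j$.
Eq.~(\ref{dWinst}) gives $\partial W/\partial\log\ell=S$. For the couplings in
$V$, expand $YZ=\det K/h^F$ at large $x$:
\begin{equation}
\log\frac{YZ}{(V'/h)^F}=\tr\log\Big(1+\frac{\Gamma m}{V'}\Big)
-F\,\frac{\lambda+2R}{V'}+O(x^{-k-2}).
\end{equation}
Multiply by $-\delta V'$, take $\oint$, and integrate by parts on the left. The
result is
\begin{equation}
\langle\Tr\delta V(X)\rangle=-\oint\delta V\frac{Z'}Z+\delta W_0+\delta_V\Ws
-\lambda\,\delta b+2FS\,\frac{\delta h}h .
\end{equation}
By (\ref{dWinst}), the right-hand side is $\delta_VW$. This proves (A), except
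for the vanishing of the baryons, which is shown in Section~\ref{sec:baryons}.

\subsection{Completeness near the Origin\label{sec:complete}}

We now prove (B). Consider the vacua which obey the stated bound and have
$\cM$ bounded. Their $M_j$ and $p$ are bounded. The $1/x$ term of the last
equation in (\ref{anom}) is
\begin{equation}
\label{lambda}
N\lambda=\langle\Tr V'(X)\rangle+\sum_{j\geq2}(j-1)\tr m_jM_{j-1},
\end{equation}
so $\lambda$ is bounded. Then (\ref{fact}) bounds $f$. Since $\hat Y=O(1/x)$,
we have $P=[Y]_+$, which is bounded as well. Consequently, outside a fixed
circle, $R$, $K$ and $Y$ are holomorphic, and $K$ and $Y$ are uniformly close
to $hx^k$ and $x^N$. We can thus choose one $\rho$ such that $\tilde G$ is
holomorphic outside $C$ and $\|Z-(x-b)\|\leq\rho/2$ in all these vacua. For
small enough mesons (\ref{domain}) holds. By uniqueness, the $Z$ of (\ref{map})
is then the $Z$ of Section~\ref{sec:rank1}.

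The function $U=Z-\hat Z=u\sigma$ is odd under the exchange of sheets, so
$y/\sigma$ is rational. Hence $\Sigma$ is the sphere branched at $e_1\neq e_2$.
Since $y^2$ is a polynomial, $y/\sigma$ is a polynomial too, and it must be the
$\eta$ of (\ref{magsol}).

Finally we identify $\tilde G$. Under the exchange of sheets $\tilde G$ changes
by $-y\cM^{-1}$, while $\Phi=(\eta/u)\hat Z\cM^{-1}$ changes by $+y\cM^{-1}$.
So $H=\tilde G+\Phi$ is a rational function of $x$. By (\ref{reg}), $ZH$ has no
poles on the part of $\Sigma$ above the interior of $C$. The same is then true
of $\hat ZH$ and of $UH$. As $U^2$ has only simple zeros inside $C$, the
function $H$ has no poles there. Therefore $\tilde G=-[\Phi]_-$, and the vacuum
is one of those constructed above. This proves (B).

\subsection{The Baryons\label{sec:baryons}}

Write $B=(\kappa^k\cN/h^{kF})^{1/2}q$, and likewise for $\bar B$. The baryon
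term becomes $\bar q\cM(b)q$. The equations of motion of $q$ and $\bar q$ are
$\cM(b)q=0$ and $\bar q\cM(b)=0$. In (\ref{eom}) we must now replace $\tilde G$
by $\tilde G+q\bar q/(x-b)$.

If $q$ or $\bar q$ is non-zero, then $d_0=0$. For $d_0=0$ we have $Z=x-b$ and
$U=(x-\xi)u$, where $\xi=e_1=e_2$. Eq.~(\ref{magsol}) gives
\begin{equation}
\label{Gt0}
\tilde G=-\frac{\eta(b)}{\kappa\,u(b)}\,\frac{\adj\cM(b)}{x-b},\qquad
\eta(b)=\frac{V'(\xi)-V'(b)}{\xi-b}=h\prod_{i<k}(\xi-a_i).
\end{equation}
Let $\Pi=q\bar q-\eta(b)\adj\cM(b)/(\kappa u(b))$. This matrix has rank at most
one, since either $\adj\cM(b)=0$ or both terms map into the one-dimensional
kernel of $\cM(b)$. By (\ref{eom}) the image of $m(x)$ lies in that of $\Pi$,
so $\det m\equiv0$. This completes the proof of (A).

If $m=0$, then $d_0=0$, because $d_0\neq0$ implies $\det m\not\equiv0$.
Eq.~(\ref{eom}) then reduces to $\Pi=0$. Using
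$(\xi-a_i)u(a_i)=-U(a_i)=d(a_i)/(a_i-b)-(a_i-b)$, we see that the equations of
motion are precisely (\ref{moduli}).

To prove (C), we derive (\ref{moduli}) directly in the gauge theory. We follow
the method used for $N=kF$ in~\cite{MP}. It suffices to take distinct $a_i$,
since (\ref{moduli}) is polynomial in the $g_j$. The eigenvalues of $X$ are
roots of $v$. A stable vacuum has at most $F$ eigenvalues at each root, counted
with multiplicity~\cite{KS}. So one root has $F-1$ eigenvalues and the others
have $F$. The condition $\Tr X=0$ forces the exceptional root to be $b$. Thus
$v=h\prod_i(x-a_i)$, and the gauge group is broken to
\begin{equation}
SU(F)^{k-1}\times SU(F-1)\times U(1)^{k-1},
\end{equation}
with $N_i=F$ for $i<k$ and $N_k=F-1$. A rescaling of $Q$ and $\bar Q$ changes
$\Lambda$ while leaving $V$ and $d(x)$ fixed. We may therefore take $\Lambda$
arbitrarily small, and the following matching is exact for holomorphic
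quantities.

The $i$-th factor has mesons $M^{(i)}=\cM(a_i)/v'(a_i)$ and baryons
$B_i,\bar B_i$. For $i<k$ its scale is
\begin{equation}
\Lambda_i^{2F}=\Lambda^{2N-F}v'(a_i)^F\prod_{l\neq i}(a_i-a_l)^{-2N_l}
=\frac{\kappa\,(a_i-b)^2}{v'(a_i)^F}.
\end{equation}
The constraint $\det M^{(i)}-B_i\bar B_i=\Lambda_i^{2F}$ of~\cite{Seiberg}
becomes
\begin{equation}
\label{nodes}
B_i\bar B_i=\kappa\,\frac{d(a_i)-(a_i-b)^2}{v'(a_i)^F}\qquad(i<k).
\end{equation}
The last factor obeys its classical constraints: $\det M^{(k)}=0$,
$M^{(k)}B_k=0$, $\bar B_kM^{(k)}=0$ and $B_k\bar B_k=\adj M^{(k)}$.

The matrix $(Q,XQ,\dots,X^{k-1}Q)$ is the block-diagonal matrix of the quarks
of the $k$ factors, times a Vandermonde matrix. Taking its maximal minors gives
\begin{equation}
B=\pm\frac{h\,\Delta^F}{v'(b)}\,B_k\prod_{i<k}B_i,\qquad
\Delta^2=\prod_{i<l}(a_i-a_l)^2=\pm h^{-k}\prod_{i=1}^kv'(a_i).
\end{equation}
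Multiplying this by the same formula for $\bar B$, and using the constraints of
all the factors, we obtain (\ref{moduli}).

\section{Massless photons on the moduli space\label{sec:photon}}

We return to $V'=hx^k$ and $m=0$, and ask whether the gauge singlets suffice at
every point of the moduli space. A Wess-Zumino model cannot acquire a massless
photon under an arbitrarily small perturbation, so we look for such photons.
Define the locus
\begin{equation}
{\cal S}:\qquad \det\cM(x)=h^{2F}\Lambda^{2N-F}x^2+O(x^3),
\end{equation}
that is, $d_0=d_1=0$ and $d_2=1$. We show that:

\begin{itemize}
\item[(D)] Near any point of the moduli space not on ${\cal S}$, all vacua of
the slightly perturbed theory have genus zero. As before, $\det m$ is taken to
be non-zero with no multiple roots.

\item[(E)] For all $k,F\geq2$ there are points on ${\cal S}$ at which
arbitrarily small perturbations give $k-1$ massless photons.
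\end{itemize}

For (D), consider a sequence of vacua in which $m$, the $g_j$ and the
$\langle\Tr X^j\rangle$ tend to zero, while $d$ tends to $d_*$. By
(\ref{lambda}) and (\ref{fact}), $\lambda$, $p$ and $f$ tend to zero, and
$P\to x^N$. All branch points of $\Sigma$ thus approach $x=0$, and $Z\to x$ on
every fixed circle around $x=0$. Off ${\cal S}$, the polynomial $x^2-d_*$
vanishes at $x=0$ to some order $\nu\leq2$. On a small enough circle, $U$ tends
to $(x^2-d_*)/x$, which has winding number $\nu-1$. The polynomial $U^2$ then
has at most two zeros inside this circle. Since $U$ vanishes at every branch
point, the genus is zero.

For (E), take $B=\bar B=0$ and
\begin{equation}
\label{Mstar}
\cM_*={\rm diag}(\alpha x,\alpha x,\beta,\dots,\beta),\qquad
\alpha^2\beta^{F-2}=\kappa .
\end{equation}
This point satisfies (\ref{moduli}) and has $d=x^2$. We give two independent
arguments.

First, turn on small generic $g_j$, and replace $x$ by $x-b$ in (\ref{Mstar}).
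Then the right-hand side of (\ref{nodes}) vanishes for every $i<k$, and
$\adj M^{(k)}=0$. All the $B_i$ and $\bar B_i$ can be set to zero. They are the
only light fields charged under $U(1)^{k-1}$, so this group is unbroken. The
same mechanism was found for $N=kF$ in~\cite{MP}. The point here is that it
survives for $N=kF-1$.

Second, keep $V'=hx^k$ and turn on the source $m=\epsilon x\,\cM_*^{-1}$. It
gives a small mass to two flavors and a small Yukawa coupling to the others. An
exact vacuum is given by $\lambda=0$ and
\begin{equation}
\label{explicit}
y^2=h^2x^{2k}-4\epsilon x,\qquad G=\frac{\cM_*}{\hat R},\qquad
Y=\frac{\hat R^F}{h^Fx}.
\end{equation}
Indeed, $R\hat R=\epsilon x$ gives $Gm=mG=R$ and $Y\hat Y=\ell\det m$. The
function $Y$ is regular, since $\hat R\sim\sqrt x$ at $x=0$ and $F\geq2$. From
$y\hat R'/\hat R=v'-R/x$ we find $yY'/Y+\tr m'G=Fv'-v/x$, which is a
polynomial. The curve has $2k$ distinct branch points, and hence genus $k-1$.
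Finally, $\hat R=hx^k(1+O(x^{1-2k}))$. So $\Tr X=0$, and $M_1,\dots,M_k$ take
their values at (\ref{Mstar}) for every $\epsilon$.

For $k=F=2$, this solution has $P=x^3-2\epsilon/h^2$. It is a vacuum at an
Argyres-Douglas point of the pure $SU(3)$ theory~\cite{AD,ES}, with $M_2=0$ and
$\det M_1=h^2\Lambda^4$. Thus it sits on the pole of (\ref{SU3}). The
polynomial superpotential of~\cite{CM} misses it: with masses for all flavors,
its only critical points have $M_1=0$.

\section{Theories with fewer flavors\label{sec:ADS}}

The map of Section~\ref{sec:map} holds for any rank, so it also applies when
$n=kF-N$ is negative. Center the circle $C$ at $b/n$. Suppose that $d$ has no
zeros on or inside $C$, and choose one of the $|n|$ branches of
$\gamma(x)=d(x)^{1/n}$. For large mesons $\|\gamma\|<\rho^2/4$, and we can
solve
\begin{equation}
Z_1=x-\frac bn-\left[\frac{\gamma}{Z_1}\right]_-
\end{equation}
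as before. The superpotential of Affleck-Dine-Seiberg type~\cite{ADS} is
\begin{equation}
\label{WADS}
W_{ADS}=-n\oint V\frac{Z_1'}{Z_1}+\Ws+W_0 .
\end{equation}
Its critical points are vacua of genus zero, and its derivatives give their
expectation values. We do not claim that these are all the vacua.

The derivation needs only small changes. We have $Z_1-\gamma/Z_1=u\sigma$,
where $u$ is now holomorphic and non-zero inside $C$. Here $e_1\neq e_2$,
because $\gamma(b/n)\neq0$. Above the interior of $C$, the function $Z_1$ has
no zeros or poles on $\Sigma$, since $Z_1\hat Z_1=\gamma$. Put $Z=Z_1^n$.
Outside $C$ it continues as $Z_1^n$ on one sheet and as $d/Z_1^n$ on the other.
So $Z$ is regular, satisfies $Z\hat Z=d$, and obeys (\ref{trace}). In
(\ref{magsol}) we take $\Phi=(\eta/u)(\gamma/Z_1)\cM^{-1}$. Eqs.~(\ref{second}),
(\ref{third}) and (\ref{dWinst}) then follow as before, using
$\delta\log d=n\,\delta\log\gamma$. The rest of Sections~\ref{sec:rank1} and
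\ref{sec:eom} is unchanged.

For $V'=hx^2$, let $\gamma_0=(\det M_2/h^F\Lambda^{2N-F})^{1/n}$ and
$\tau_j=\frac1n\tr(M_1M_2^{-1})^j$. Substituting the Taylor coefficients of
$\gamma$ into (\ref{zs}), we get, apart from the sources,
\begin{equation}
W_{ADS}=-nh\left[\gamma_0^2\,\tau_1
+\tfrac23\gamma_0^3\,(2\tau_1^3-3\tau_1\tau_2+\tau_3)+\cdots\right].
\end{equation}
Up to an overall sign, the first term is the superpotential found in~\cite{CM}
for $n=-1$ and conjectured to be exact in~\cite{KSin1}. The second term shows
that it receives corrections.

\section{Conclusions\label{sec:concl}}

We have found the confining superpotential of the $SU(kF-1)$ theory with an
adjoint, for a general adjoint potential and general meson sources. Near the
origin it reproduces the vacua of the gauge theory and their chiral expectation
values exactly, as well as the moduli space of the massless theory. The
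polynomial superpotentials in the literature give the right moduli space when
$V$ is a monomial, but they do not give the right response to sources. The full
series has a singularity at $d_2=1$. On that locus there are points where
massless photons appear, so the theory is not s-confining in the strict sense.

Several questions remain. We have not identified the infrared theory on
${\cal S}$, and the baryon dependence beyond (\ref{W}) would require a study of
baryon sources. The map (\ref{map}) uses only the anomaly equations and the
curve, so it may extend to the $Sp$ and $SO$ models of~\cite{CM,Klein}. One
could then decide which of those theories confine on their whole moduli space.

\begin{thebibliography}{99}

\bibitem{Seiberg} N.~Seiberg, {\it Phys.\ Rev.} {\bf D49}, 6857 (1994),
hep-th/9402044.

\bibitem{KS} D.~Kutasov, {\it Phys.\ Lett.} {\bf B351}, 230 (1995);
D.~Kutasov and A.~Schwimmer, {\it Phys.\ Lett.} {\bf B354}, 315 (1995).

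\bibitem{KSS} D.~Kutasov, A.~Schwimmer and N.~Seiberg, {\it Nucl.\ Phys.}
{\bf B459}, 455 (1996), hep-th/9510222.

\bibitem{CM} C.~Cs\'aki and H.~Murayama, ``New confining $N=1$ supersymmetric
gauge theories,'' hep-th/9810014.

\bibitem{Klein} M.~Klein, ``More confining $N=1$ SUSY gauge theories from
non-abelian duality,'' hep-th/9812155.

\bibitem{KSin1} M.~Klein and S.-J.~Sin, ``On effective superpotentials and
Kutasov duality,'' {\it JHEP} {\bf 0310}, 050 (2003), hep-th/0309044.

\bibitem{KSin2} M.~Klein and S.-J.~Sin, ``Matrix model, Kutasov duality and
factorization of Seiberg-Witten curves,'' hep-th/0310078.

\bibitem{Maz} L.~Mazzucato, ``Chiral rings, anomalies and electric-magnetic
duality,'' hep-th/0408240.

\bibitem{CSW} F.~Cachazo, N.~Seiberg and E.~Witten, ``Chiral rings and phases
of supersymmetric gauge theories,'' {\it JHEP} {\bf 0304}, 018 (2003),
hep-th/0303207.

\bibitem{CDSW} F.~Cachazo, M.~R.~Douglas, N.~Seiberg and E.~Witten, {\it JHEP}
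{\bf 0212}, 071 (2002), hep-th/0211170; N.~Seiberg, hep-th/0212225.

\bibitem{DJ} Y.~Demasure and R.~A.~Janik, {\it Nucl.\ Phys.} {\bf B661}, 153
(2003), hep-th/0212212.

\bibitem{MP} H.~Murayama and E.~Perazzi, ``New theories with quantum modified
moduli space,'' hep-th/0112082.

\bibitem{AD} P.~C.~Argyres and M.~R.~Douglas, {\it Nucl.\ Phys.} {\bf B448}, 93
(1995), hep-th/9505062.

\bibitem{ES} T.~Eguchi and Y.~Sugawara, ``Branches of $N=1$ vacua and
Argyres-Douglas points,'' hep-th/0305050.

\bibitem{ADS} I.~Affleck, M.~Dine and N.~Seiberg, {\it Nucl.\ Phys.}
{\bf B241}, 493 (1984).

\end{thebibliography}

\end{document}
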